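\documentclass[11pt,DIV=12]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,array}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cS}{\mathcal S}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}

\title{Multiplicity one for exceptional Weil representations over local fields of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent\textbf{Abstract}
We prove that the Weil representations attached to the symplectic modules of dimensions $14$, $20$, $32$, $32$, $56$ of $\Sp_6$, $\SL_6$, $\Spin_{11}$, $\Spin_{12}$, $E_7$ are multiplicity free. This holds for every rational form over every local field of characteristic zero. For forms of rank at least three we relate the irreducible quotients to theta lifts and obtain the Plancherel decomposition.
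\end{abstract}

\section{Introduction}

Let $F$ be a local field of characteristic zero, possibly $\bbR$ or $\bbC$, and let $\psi$ be a non-trivial unitary character of $F$. Let $G$ be a simply connected group and $V$ a symplectic representation of $G$, both defined over $F$. We assume that over $\bar F$ the pair $(G,V)$ becomes one of the five pairs below. The last two rows list the non-split forms for which $V$ is defined over $F$; they are read off from the classification of simple groups over local fields.
{\small
\[
\begin{array}{c||c|c|c|c|c}
G & \Sp_6 & \SL_6 & \Spin_{11} & \Spin_{12} & E_7\\ \hline
V & \wedge^3_0V_6 & \wedge^3V_6 & V_{32} & V_{32} & V_{56}\\ \hline
\mathscr G & F_4 & E_6 & E_7 & E_7 & E_8\\ \hline
p\text{-adic} & - & \SU_6,\ \SL_2(D)^\dagger & - & \Spin(B^6) & -\\ \hline
\text{real} & - & \SU(3,3),\ \SU(5,1)^\dagger & \Spin(9,2)^\dagger,\ \Spin(10,1)^\dagger & \Spin^*(12),\ \Spin(10,2)^\dagger & E_{7(-25)}
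\end{array}
\]}%
Here $\SU_6$ is quasi-split, $D$ is a division algebra of degree $3$, and $B^6$ is the hyperbolic skew-hermitian space over the quaternion division algebra. A dagger marks the forms of $F$-rank at most $2$. The group $\mathscr G$ contains $G$ and a long root $\SL_2$ commuting with $G$.

Let $\Omega_\psi$ be the smooth Weil representation attached to $V$ and $\psi$, restricted to $G$. For $\Sp_6$ and $F\neq\bbC$ it is a representation of the double cover. Our main result, Theorem \ref{T:main}, is the inequality
\begin{equation}\label{E:main}
\dim\Hom_G(\Omega_\psi,\pi)\le 1
\end{equation}
for every such $F$, every form in the table and every irreducible $\pi$. Over $\bbR$ and $\bbC$, $\pi$ is a Casselman--Wallach representation and homomorphisms are continuous. Corollary \ref{C:products} gives \eqref{E:main} also for the split groups $\SL_2\times\Spin_n$ acting on $V_2\otimes V_n$, $n\ge 4$, and $\SL_2\times\Spin_7$ acting on $V_2\otimes V_8$.

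\vskip 5pt

The closest earlier result is due to Hanzer and Savin \cite[Theorem 6.5]{HS}. For $p$-adic $F$ and the split groups $\SL_2^3$, $\SL_6$, $\Spin_{12}$, $E_7$, they prove \eqref{E:main} and identify the quotients with theta lifts of generic representations of $\SL_2$. Savin \cite{Sa} has since shown that the theta correspondence for $\SL_2\times G$ in split real $E_6,E_7,E_8$ is one to one. That theorem concerns Harish-Chandra modules and is not a statement about $\Omega_\psi$. For $\SU(5,1)$ and $\Spin(10,2)$ the Weil representation is a discrete sum of highest weight modules, and Frahm, Weiske and Zhang \cite{FWZ} found it to be multiplicity free. As far as we know, \eqref{E:main} is new for the remaining entries of the table.

The question belongs to the program of \cite{BZSV}. Mao, Wan and Zhang \cite[Table 1]{MWZ} single out six models with a dual group of rank one, and we obtain multiplicity one for the derived groups of all six. In Knop's list \cite{Kn} of irreducible multiplicity free symplectic representations, the only other entries with $G$ simple are the standard representation of $\Sp_{2n}$, the symmetric cube of $\SL_2$, and the spin representation of $\Spin_{13}$. The first is classical. For the second we show that \eqref{E:main} fails over $p$-adic fields, as it does for the cyclic triality forms of $\SL_2^3$ (Proposition \ref{P:failure}). We do not treat $\Spin_{13}$.

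\vskip 5pt

The proof of \eqref{E:main} does not use the minimal representation of $\mathscr G$. We apply Weissman's Fourier--Jacobi functor \cite{We} twice, directly to $\Omega_\psi$:
\[
\Omega_\psi\ \rightsquigarrow\ \text{functions on a quadric}\ \rightsquigarrow\ \text{a Gelfand--Graev representation of }\Sigma .
\]
Here $\Sigma$ is $\SL_2(F)$ or its double cover. Each step loses only finite dimensional representations, which we handle separately, and so \eqref{E:main} reduces to uniqueness of Whittaker models for $\Sigma$. The idea of descending by this functor is taken from \cite{HS}, where it is applied to the minimal representation of a split $p$-adic group. Sections \ref{S:FJ} and \ref{S:descent} develop the descent over all $F$, and Section \ref{S:mult} applies it. The groups $\Spin(10,1)$ and $\SL_2(D)$ have no rational long root and are treated in Section \ref{S:remaining}.

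\vskip 5pt

In the last two sections $G$ has $F$-rank at least $3$. Theorem \ref{T:lift} says that the irreducible quotients of $\Omega_\psi$ are the theta lifts of the $\psi$-generic representations of $\Sigma$. It leaves undecided the trivial representation when $F$ is $p$-adic, and countably many representations when $F$ is archimedean. Theorem \ref{T:plancherel} gives the multiplicity free decomposition of the unitary Weil representation,
\[
\hat\Omega_\psi\cong\int_{\hat\Sigma_\psi}\hat\theta(\sigma)\,d\mu(\sigma),
\]
where $\mu$ is the Plancherel measure of $\Sigma$ and $\hat\Sigma_\psi$ is its $\psi$-generic dual.

\section{Fourier--Jacobi functors}\label{S:FJ}

\subsection{Conventions}
We use one letter for an algebraic group and its $F$-points. Put $\psi_a(z)=\psi(az)$, and let $\cS(X)$ denote the Schwartz space of $X$. Metaplectic covers are suppressed from the notation.

If $F$ is $p$-adic, representations are smooth. If $F$ is archimedean, they are smooth Fr\'echet representations of moderate growth, maps are continuous, tensor products are completed and coinvariants are Hausdorff. In that case ``irreducible'' means irreducible Casselman--Wallach, and any map into a Casselman--Wallach representation has closed image \cite{Ca}. Thus, for every $F$ and irreducible $\pi$, we have $\dim\Hom(M,\pi)\geq 2$ if and only if $\pi\oplus\pi$ is a quotient of $M$.

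For archimedean $F$, a representation is \emph{tame} if it is killed by an ideal of finite codimension in the center of the enveloping algebra. For $p$-adic $F$ every representation is called tame. We say that $M$ \emph{satisfies} (MF) if it has no quotient $N\oplus N$ with $N$ tame and non-zero. This implies $\dim\Hom(M,\pi)\le1$ for irreducible $\pi$.

\begin{lemma}\label{L:tame}
If $F$ is archimedean, a non-zero tame representation $N$ has an irreducible quotient.
\end{lemma}
\begin{proof}
Let $K$ be a maximal compact subgroup. A non-zero $K$-finite continuous functional on $N$ generates a $(\fg,K)$-module, which has finite length by Harish-Chandra's theorem. Let $\tau$ be an irreducible submodule. For $\xi\in\tau$ and $v\in N$ the function $\xi(gv)$ is $K$-finite on one side and finite under the center of the enveloping algebra, hence analytic. It follows that $\tau^\perp\subset N$ is stable under the group. The $K$-finite vectors of the non-zero quotient $N/\tau^\perp$ embed into the contragredient of $\tau$, so this quotient is irreducible.
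\end{proof}

\subsection{The functor}
Let $G$ be any simply connected semisimple group with a long root homomorphism $\varphi:\SL_2\to G$ defined over $F$. Let $e,e_-\in\fg$ be the images of the standard nilpotent elements, and put $h(t)=\varphi(\mathrm{diag}(t,t^{-1}))$. The cocharacter $h$ gives a grading $\fg=\bigoplus_{|i|\le 2}\fg_i$ with $\fg_2=Fe$. The group $H=\exp(\fg_1\oplus\fg_2)$ is a Heisenberg group with center $Z=\exp\fg_2\cong F$. Its symplectic form is given by $[y,y']=B(y,y')e$. Let $L$ be the derived group of the centralizer of $h$.

For $a\in F^\times$ let $\omega_a$ be the Weil representation of $LH$ with central character $\psi_a$. For a representation $M$ of $G$, a representation $FJ_a(M)$ of $L$ is defined by
\[
M_{Z,\psi_a}\cong FJ_a(M)\otimes\omega_a .
\]
This makes sense because tensoring with $\omega_a$ is an equivalence from representations of $L$ to representations of $LH$ with central character $\psi_a$. See \cite{We} for $p$-adic $F$, and \cite[Theorem A]{Su}, which builds on work of du Cloux, for archimedean $F$. The functor $FJ_a$ is additive and preserves surjections. Conjugation by $h(t)$ shows that it depends only on the square class of $a$.

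\begin{lemma}\label{L:dichotomy}
Let $G$ be absolutely almost simple, and let $N\ne0$ be tame. If $FJ_a(N)=0$ for all $a$, then $N$ has a finite dimensional irreducible quotient.
\end{lemma}
\begin{proof}
If $F$ is $p$-adic, the hypothesis says that $Z$ acts trivially. The conjugates of $Z$ generate $G$, so the group acts by scalars.

Let $F$ be archimedean. By Lemma \ref{L:tame} we may assume that $N$ is irreducible. Embed $N$ in $\Ind_{P_0}^G\rho$, where $\rho$ is finite dimensional and $P_0$ is a minimal parabolic containing $h(F^\times)H$. For $f\in N$ put $f_0(z)=f(\exp(ze_-))$, $z\in F$. The identity
\[
\begin{pmatrix}1&0\\ z&1\end{pmatrix}=\begin{pmatrix}z^{-1}&1\\0&z\end{pmatrix}\begin{pmatrix}0&-1\\1&z^{-1}\end{pmatrix}
\]
shows that there is an integer $k$, independent of $f$, such that the derivatives of $f_0$ of order $j$ are $O((1+|z|)^{k-1-j})$. The constants are bounded by continuous seminorms of $f$. Hence the Fourier transform of $f_0$ is continuous away from $0$, and its value at a non-zero point is a continuous functional on $N$. This functional transforms by a non-trivial character of $\exp(Fe_-)$, which is conjugate to $Z$, so it vanishes. Therefore $f_0$ is a polynomial of degree less than $k$.

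Applying this to right translates of $f$ and using $P_0$-equivariance, we get
\[
(d/dt)^k f(\exp(tx)g)\big|_{t=0}=0\qquad(f\in N,\ g\in G,\ t\in\bbR)
\]
for all $x\in\Ad(P_0)e_-$. This set is open in the connected analytic manifold $\Ad(G)e_-$, so the identity holds on the whole orbit. Replacing $x$ by $\Ad(g)x$ shows that $x^k$ kills $N$ for every $x$ in the orbit. The orbit spans $\fg$ over $\bbR$, so $N$ is finite dimensional by the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

\section{Descent of Weil representations}\label{S:descent}

\subsection{A mixed model}
For all pairs $(G,V)$ considered in this section, $h$ grades $V$ as $V_{-1}\oplus V_0\oplus V_1$. Put
\[
Y=V_{-1},\qquad n=\dim Y,\qquad q(x)=\tfrac12\langle ex,x\rangle,\qquad X_a=\{x\in Y: q(x)=a\}.
\]
The quadratic form $q$ is non-degenerate. Expanding $\langle x,[y,y']x\rangle$ gives
\begin{equation}\label{E:clifford}
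\langle yx,y'x\rangle=q(x)B(y,y')\qquad(x\in Y,\ y,y'\in\fg_1).
\end{equation}
Let $\Omega_0$ be the Weil representation attached to $V_0$ and $\psi$, and let $\rho_0$ be the action of the Heisenberg group $V_0\times F$ on it. In the mixed model $\Omega_\psi=\cS(Y,\Omega_0)$ we have
\begin{equation}\label{E:model}
\begin{aligned}
(\exp(y+ze)f)(x)&=\rho_0(-yx,zq(x))f(x), && y\in\fg_1,\ z\in F,\\
(lf)(x)&=\Omega_0(l)f(l^{-1}x), && l\in L,\\
(h(t)f)(x)&=\gamma(t)|t|^{n/2}f(tx), && t\in F^\times,
\end{aligned}
\end{equation}
where $\gamma(t)$ is a root of unity. There are two basic cases.

\begin{itemize}
\item[(A)] $G$ is a form of $\Sp_6$, $\SL_6$, $\Spin_{12}$ or $E_7$ from the table, other than $\SL_2(D)$. Then $n=5,6,8,12$ respectively, and $S=\Spin(Y)$ is a factor of $L$. Both $V_0$ and $\fg_1$ are sums of spin or half-spin representations of $S$, of total dimension $4(n-4)$. For split $G$ the space $Y$ is split. For the other forms of rank at least $3$ its Witt index is $2$. For $\SU(5,1)$ and $\Spin(10,2)$ it is definite.
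\item[(B)] $G=\SL_2\times\Spin(Y_0)$ and $V=F^2\otimes Y_0$, where $Y_0=M_2(F)\perp Y_1$, the form on $M_2(F)$ is the determinant, and $Y_1\neq0$. We take $\varphi$ to be one factor of $\Spin(M_2(F))$ and call the other factor $\SL_2''$. Then $Y\cong M_2(F)$, with $q$ a multiple of the determinant, and $S=\SL_2\times\SL_2''$ acts by left and right multiplication. Both $V_0$ and $\fg_1$ have the form $F^2\otimes Y_1$. The group $S$ acts on $V_0$ through $\SL_2$, and on $\fg_1$ through $\SL_2''$.
\end{itemize}
In case (B), let $\Sigma$ be the metaplectic group if $\dim Y_0$ is odd and $F\ne\bbC$, and $\SL_2(F)$ otherwise. When $\Sigma$ is metaplectic, its representations and the functions on it are taken to be genuine. Let $U\cong F$ be its upper unipotent subgroup.

Part (B) of the next proposition extends \cite[Lemma 4.1]{HS}.

\begin{prop}\label{P:FJ}
In case \textup{(A)}, $FJ_a(\Omega_\psi)\cong\cS(X_a)$ as $S$-modules. In case \textup{(B)}, $FJ_a(\Omega_\psi)$ is the regular representation $\cS(\Sigma)$ of $\Sigma\times\Sigma$, for a suitable identification $\SL_2''\cong\SL_2$.
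\end{prop}
\begin{proof}
The group $Z$ acts by multiplication by $\psi(zq(x))$, and $q$ is a submersion along $X_a$. So restriction of functions identifies $(\Omega_\psi)_{Z,\psi_a}$ with $\cS(X_a,\Omega_0)$. We may assume that $X_a$ is not empty. By \eqref{E:clifford} and the equality $\dim\fg_1=\dim V_0$, the map $y\mapsto yx$ is an isomorphism $\fg_1\to V_0$ for each $x\in X_a$. Hence $H$ acts irreducibly on the fiber at $x$, and there is an $H$-isomorphism $A_x:\omega_a\to\Omega_0$, unique up to a scalar.

The group $S$ is transitive on $X_a$. This is clear if $Y$ is definite. Otherwise it follows from Witt's theorem, since $x^\perp$ contains a hyperbolic plane, whose orthogonal group realizes all determinants and spinor norms.

In case (A) the $S$-modules $V_0$ and $\fg_1$ have the same Dynkin index, so they define the same double cover of $S$ \cite{BD}. By uniqueness, $A_x$ intertwines the two actions of the stabilizer $\Spin(x^\perp)$ up to a character. This group is perfect, so the character is trivial. We can therefore normalize the family $A_x$ by
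\[
A_{sx}=\Omega_0(s)A_x\,\omega_a(s)^{-1}\qquad (s\in S).
\]
This formula shows that $A_x$ and $A_x^{-1}$ are smooth in $x$, with derivatives of moderate growth if $F$ is archimedean. They identify $\cS(X_a,\Omega_0)$ with $\cS(X_a)\otimes\omega_a$.

In case (B) the stabilizer of $x$ is the graph of an isomorphism $\SL_2\to\SL_2''$, which lifts uniquely to the covers. Since $\Sigma$ is perfect, the same construction identifies $\cS(X_a,\Omega_0)$ with $\cS(\Sigma)\otimes\omega_a$.
\end{proof}

\subsection{The groups $\Spin_{11}$ and $\Spin_7$}
We get two more cases by restricting from a group $G^+$ as in (A) or (B) to a subgroup $G$ containing $\varphi(\SL_2)$.
\begin{itemize}
\item[(A$'$)] $G$ is split $\Spin_{11}$ or $\Spin(9,2)$, and $G^+$ is split $\Spin_{12}$ or $\Spin(10,2)$.
\item[(B$'$)] $G=\SL_2\times\Spin_7$ and $G^+=\SL_2\times\Spin_8$ are split, and $\Spin_7$ acts on $Y_0$ by the spin representation.
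\end{itemize}
Up to triality, both inclusions are the standard $\Spin_{m-1}\subset\Spin_m$, with $m=12$ or $8$. Thus $\fg_1^+=\fg_1\perp W$ with $\dim W=2$, and $L$ contains $\SL(W)\times\Spin_{m-5}$. The factor $\SL(W)$ acts trivially on $Y$. We now let $S=\Spin_7$ in case (A$'$); it acts on $Y$ by the spin representation. In case (B$'$) we let $S=\SL_2\times\Spin_3$; it acts on $Y$ as $\SL_2\times\SL_2''$ did.

The perfect group $\SL(W)$ fixes every $x\in X_a$. By the proof of Proposition \ref{P:FJ} it acts trivially on $FJ_a^{G^+}(\Omega_\psi)$, and so
\begin{equation}\label{E:restrict}
FJ_a^{G}(\Omega_\psi)\cong FJ_a^{G^+}(\Omega_\psi)\otimes\omega_W ,
\end{equation}
with $S$ acting on the first factor and $\SL(W)$ on the second. Here $\omega_W=\omega_W^+\oplus\omega_W^-$ is the Weil representation of $\SL(W)$ for $\psi_a$, a sum of two inequivalent irreducible representations.

Choose compactly supported measures $\epsilon^\pm$ on the cover of $\SL(W)$ that act on $\omega_W$ as rank one projectors with image in $\omega_W^\pm$. For $p$-adic $F$ they exist by Burnside's theorem. For archimedean $F$ we take idempotents supported on a maximal compact subgroup, whose types in $\omega_W$ have multiplicity one.

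By a \emph{descent functor} $\Phi$ we mean one of the functors $FJ_a$ in cases (A) and (B), and one of the functors $\epsilon^\pm FJ_a$ in cases (A$'$) and (B$'$). It is additive and preserves surjections, and
\begin{equation}\label{E:descent}
\Phi(\Omega_\psi)\cong\cS(X_a)\ \text{ in cases (A), (A$'$)},\qquad
\Phi(\Omega_\psi)\cong\cS(\Sigma)\ \text{ in cases (B), (B$'$)}.
\end{equation}

We record some standard facts about $S$ in cases (A) and (A$'$). It is transitive on $X_a$ for $a\neq0$, and on $X_0\setminus\{0\}$, whenever these sets are not empty. For $\Spin(Y)$ this is the argument with Witt's theorem given above. For $\Spin_7$, the non-zero null vectors are the highest weight vectors; on $X_a$ one uses $H^1(F,G_2)=1$ if $F\ne\bbR$, and the connectedness of $X_a$ if $F=\bbR$. The stabilizer of $x\in X_a$, $a\ne 0$, is a form of $\Spin_{n-1}$ or $G_2$. It is a spherical subgroup, and its polynomial invariants on $x^\perp$ are generated by $q$.

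\subsection{The Casimir operator}
Let $G_0$ be the simple factor of $G$ containing $\varphi(\SL_2)$, and let $S_0=S\cap G_0$. A descent functor takes representations of $G_0$ to representations of $S_0$.

\begin{prop}\label{P:step}
In each of the four cases, let $N$ be a non-zero tame quotient of the $G_0$-module $\Omega_\psi$. Then every $\Phi(N)$ is tame. If every $\Phi(N)$ is zero, then $N$ has a finite dimensional irreducible quotient.
\end{prop}
\begin{proof}
The second assertion is Lemma \ref{L:dichotomy}. In the primed cases we also use that the images of $\epsilon^+$ and $\epsilon^-$ generate \eqref{E:restrict}, so they cannot both vanish on a non-zero quotient.

For the first assertion let $F=\bbR$, and consider cases (A) and (B). The Casimir element $C$ of $G_0$ acts on $\Omega_\psi$ by an element of degree at most $4$ in the Weyl algebra of $V$. Its symbol is the Killing form of $G_0$ composed with the moment map, and this is not zero. Indeed, let $v_{\pm\lambda}$ be highest and lowest weight vectors of $V$ over $\bbC$. Since $2\lambda$ is not a root, the moment map sends $v_\lambda+v_{-\lambda}$ to a non-zero multiple of $\lambda$.

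As $C$ commutes with $H$, it acts on $FJ_a(\Omega_\psi)\otimes\omega_a$ as $C_a\otimes1$. Long enough iterated commutators of $C$ with polynomial functions on $Y$ vanish, so $C_a$ is a differential operator on $X_a$. It is $S$-invariant, and the invariants of the isotropy representation are generated by $q$. Hence $C_a=p(\Delta)$, where $p$ is a polynomial and $\Delta$ is the Casimir operator of $S_0$.

Suppose that $X_a\neq\emptyset$ and that $p$ is a constant $c$. Then $(C-c)f$ vanishes on $X_a$ for all $f\in\cS(Y,\Omega_0)$. Since $C$ commutes with $h(t)$, it vanishes on the open set $\bigcup_t X_{at^2}$. But $C-c$ is a non-zero differential operator with polynomial coefficients, a contradiction. So $p$ is not constant.

Now some non-zero polynomial in $C$ kills $N$, so some non-zero polynomial in $\Delta$ kills $FJ_a(N)$. The center of the enveloping algebra of $S_0$ acts on $FJ_a(\Omega_\psi)$ by $S$-invariant differential operators, that is, through $\bbC[\Delta]$. Thus $FJ_a(N)$ is tame.

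In the primed cases the $G$-invariant polynomials on $V$ are generated by one quartic form. See \cite{Ig} for $\Spin_{11}$; for $\SL_2\times\Spin_7$ it is the Gram determinant of two spinors. The $G$-invariants of degree at most $4$ in the Weyl algebra are therefore spanned by $1$ and $C$. Hence the Casimir element of $G_0^+$ acts on $\Omega_\psi$ as $\alpha C+\beta$ with $\alpha\ne0$. Again a non-zero polynomial in $\Delta$ kills $\Phi(N)$, and we conclude as before.

For $F=\bbC$ apply the same argument to the holomorphic and antiholomorphic Casimir elements separately. The first commutes with antiholomorphic polynomials on $Y$, so it gives a polynomial in the holomorphic $\Delta$ alone. The second is symmetric.
\end{proof}

\subsection{Finite dimensional quotients}
We add one more case.
\begin{itemize}
\item[(C)] $G=\SL_2\times S$ and $V=F^2\otimes Y$, with $\varphi$ the first factor. Here $S=\Spin(Y)$ with $Y$ of Witt index at least $2$, or $S$ is split $\Spin_7$ and $Y$ is its spin representation. In this case $V_0=\fg_1=0$ and $L=S$.
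\end{itemize}

\begin{prop}\label{P:finite}
In cases \textup{(A)}, \textup{(A$'$)} and \textup{(C)}, $\dim\Hom_G(\Omega_\psi,E)\le1$ for every irreducible finite dimensional representation $E$.
\end{prop}
\begin{proof}
The space of coinvariants $E_H$ is an irreducible $L$-module, on which $h(t)$ acts by a scalar of absolute value at most $1$ when $|t|>1$. A $G$-map $\Omega_\psi\to E$ is determined by its composite $\lambda:\Omega_\psi\to E_H$. We view $\lambda$ as a vector valued distribution on $Y$. By $Z$-invariance it is supported on $X_0$.

By \eqref{E:model}, the eigenvalues of $h(t)$ on jets at $0$ have absolute value greater than $1$ when $|t|>1$. So a non-zero $\lambda$ cannot be supported at $0$, and $\lambda$ is determined by its restriction to $Y\setminus\{0\}$. If $Y$ is definite we are done. On $Y\setminus\{0\}$ the map $q$ is a submersion, so $Z$-invariance also excludes derivatives transversal to $X_0$. Fix $x\in X_0\setminus\{0\}$. By Frobenius reciprocity, $\lambda$ is determined by an element of
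\[
\Hom_{L_xH}(\Omega_0\otimes\delta,E_H),
\]
where $\delta$ is a character of the stabilizer $L_x$, and $H$ acts on $\Omega_0$ through the subspace $\fg_1x\subset V_0$.

This subspace is Lagrangian. In case (A), choose a null vector $x'$ with $q(x+x')\ne0$. Then $\fg_1x$ and $\fg_1x'$ are isotropic by \eqref{E:clifford}, and their sum contains $\fg_1(x+x')=V_0$. In case (A$'$), the kernel $\mathfrak k$ of $y\mapsto yx$ on $\fg_1^+$ is isotropic, by polarizing \eqref{E:clifford}. It is therefore Lagrangian. The subspace $\mathfrak k\cap W$ is isotropic and $\SL(W)$-stable, hence zero. Taking orthogonal complements gives $\mathfrak k+\fg_1=\fg_1^+$, so $\fg_1x=\fg_1^+x$.

It follows that $(\Omega_0)_H$ is one-dimensional, so $\lambda$ is determined by an eigenvector of $L_x$ in $E_H$ for a fixed character. If $F$ is $p$-adic, $E_H$ is one-dimensional. If $F$ is archimedean, note that $x$ is a highest weight vector of $Y$. So the complexified Lie algebra of $L_x$ contains the nilradical of a Borel subalgebra of that of $L$. The eigenvector is then a highest weight vector of $E_H$, and it is unique up to a scalar.
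\end{proof}

Remark: Theorem B in the arXiv version of \cite{Fr} lists two invariant distributions over $\bbR$, of the form $\mathrm{sgn}(a)^\varepsilon|a|^s\psi(N(x)/a)$ with $N$ a cubic form. By Proposition \ref{P:finite}, for our groups at most one linear combination, up to a scalar, can be invariant across $a=0$. For $\SL_2^3$ this can be seen directly. A partial Fourier transform turns the two distributions into $\delta(\det)$ and $\mathrm{sgn}(a)\delta(\det)$ on $M_2(\bbR)$, where $a$ is a matrix entry, and the second is not invariant.

\section{Multiplicity one for groups with a long root}\label{S:mult}

Let $\Gamma_a=\cS(\Sigma)_{U,\psi_a}$, with coinvariants taken for the first copy of $\Sigma$. It is a Gelfand--Graev representation of the second copy.

\begin{lemma}\label{L:GG}
Every non-zero tame quotient $N$ of $\Gamma_a$ has an irreducible quotient, and $\Gamma_a$ satisfies \textup{(MF)}.
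\end{lemma}
\begin{proof}
The second statement follows from the first and from uniqueness of Whittaker functionals for $\Sigma$. For archimedean $F$ the first is Lemma \ref{L:tame}. Let $F$ be $p$-adic. If $N_U=0$, then $N$ is cuspidal and hence semisimple. Otherwise $N_U$ is a non-zero quotient of $(\Gamma_a)_U$. By the Bruhat decomposition, the latter is the Schwartz space of the diagonal subgroup of $\Sigma$, a direct sum of rings of Laurent polynomials. So $N_U$ has a one-dimensional quotient. Then $N$ maps non-trivially to a principal series representation, which has finite length.
\end{proof}

Let $(S,Y)$ be as in case (C), and let $\omega=\cS(Y)$ be the Weil representation of $\Sigma\times S$. Then $\omega_{U,\psi_a}\cong\cS(X_a)$. If $n\ge5$, the same $\omega$ falls under case (B) or (B$'$), with $Y_0=Y$. We write $\Phi'$ for the corresponding descent functors, which go from $S$ to $\Sigma$. They commute with $(U,\psi_a)$-coinvariants, so \eqref{E:descent} gives
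\begin{equation}\label{E:second}
\Phi'(\omega)\cong\cS(\Sigma),\qquad \Phi'(\cS(X_a))\cong\Gamma_a .
\end{equation}

\begin{prop}\label{P:quadric}
Let $(S,Y)$ be as in case \textup{(A)}, \textup{(A$'$)} or \textup{(C)}, with $n\geq5$. For $a\neq0$, the $S$-module $\cS(X_a)$ satisfies \textup{(MF)}.
\end{prop}
\begin{proof}
Suppose that $N\oplus N$ is a quotient, with $N$ tame and non-zero. We claim that $N$ has a finite dimensional irreducible quotient $E$. This is clear if $S$ is compact. Otherwise $N$ is a quotient of $\omega$, so every $\Phi'(N)$ is tame by Proposition \ref{P:step}. By \eqref{E:second}, $\Phi'(N)\oplus\Phi'(N)$ is a quotient of $\Gamma_a$. So $\Phi'(N)=0$ by Lemma \ref{L:GG}, and the claim follows from Proposition \ref{P:step}.

Thus $\dim\Hom_S(\cS(X_a),E)\ge2$. But this space is isomorphic to $E^{S_x}$ for $x\in X_a$, and $S_x$ is spherical. This is a contradiction.
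\end{proof}

\begin{prop}\label{P:long}
Inequality \eqref{E:main} holds in cases \textup{(A)} and \textup{(A$'$)}.
\end{prop}
\begin{proof}
By Proposition \ref{P:finite} we may assume that $\pi$ is infinite dimensional. Suppose that $\pi\oplus\pi$ is a quotient of $\Omega_\psi$. By Proposition \ref{P:step}, some $\Phi(\pi)$ is tame and non-zero. By \eqref{E:descent}, $\Phi(\pi)\oplus\Phi(\pi)$ is a quotient of $\cS(X_a)$. This contradicts Proposition \ref{P:quadric}.
\end{proof}

\begin{cor}\label{C:products}
Inequality \eqref{E:main} holds in case \textup{(C)}. In particular it holds for $\SL_2^3$, $\SL_2\times\Spin_8$ and $\SL_2\times\Spin_7$.
\end{cor}
\begin{proof}
Write $\pi=\sigma\otimes\tau$, and suppose that $\pi\oplus\pi$ is a quotient of $\omega$. If $\sigma$ is infinite dimensional, it is $\psi_a$-generic for some $a$, so $\tau\oplus\tau$ is a quotient of $\cS(X_a)$. For $n\ge5$ this contradicts Proposition \ref{P:quadric}. For $n=4$ it contradicts Schur's lemma, as $\cS(X_a)$ is a regular representation.

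Now let $\sigma$ be finite dimensional. By Proposition \ref{P:finite}, $\tau$ is not. If $n=4$, permute the three factors to return to the previous case. If $n\ge5$, some $\Phi'(\tau)$ is non-zero, and $\cS(\Sigma)$ maps onto two copies of $\sigma\otimes\Phi'(\tau)$. This is impossible, since the maximal $\sigma$-isotypic quotient of $\cS(\Sigma)$ is $\sigma\otimes\sigma^\vee$.
\end{proof}

\section{Groups without a long root}\label{S:remaining}

\subsection{The group $\Spin(10,1)$}\label{SS:ten}
The maximal compact subgroup $\Spin(10)$ lies in a maximal compact subgroup $\mathrm U(16)$ of $\Sp(V)$, and it acts on $\bbC^{16}$ by a half-spin representation. The Fock space $\Sym(\bbC^{16})$ is dense in $\Omega_\psi$. It is the sum of the irreducible $\Spin(10)$-modules with highest weights $i\varpi_5+j\varpi_1$, $i,j\geq 0$, each occurring once. Hence no $\pi\oplus\pi$ is a quotient of $\Omega_\psi$.

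\subsection{A Jacquet module}
For the rest of this section $F$ is $p$-adic. Let $J$ be $D$, a cubic field extension of $F$, or $F$ itself. Let $N_J$ be the reduced norm, the norm, or $x\mapsto x^3$, respectively. The group $G=\SL_2(J)$ acts on the symplectic space $V=F\oplus J\oplus J\oplus F$, which is a form of $\wedge^3V_6$, $V_2^{\otimes3}$ or $\Sym^3V_2$.

Let $P=MN$ be the upper triangular subgroup, so that $N\cong J$. It preserves a Lagrangian subspace. In the resulting Schr\"odinger model $\cS(F\times J)$ (compare \cite{MR}), after rescaling $\psi$, an element $y\in N$ acts by
\[
(yf)(a,x)=\psi\Big(\frac{N_J(x+ay)-N_J(x)}{a}\Big)f(a,x+ay).
\]
The fraction is a polynomial, and at $a=0$ it equals $dN_{J,x}(y)$. The group $M$ acts by a character times linear substitutions that preserve $N_J(x)/a$. It scales $a$ by a character $\varpi$ with image $N_J(J^\times)$.

On each fiber with $a\ne0$, the group $N$ acts simply transitively. On the fiber $a=0$, we have $dN_{J,x}=0$ only for $x=0$. We obtain an exact sequence of $M$-modules
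\begin{equation}\label{E:jacquet}
0\to\cS(F^\times)\to(\Omega_\psi)_N\to\bbC\to0 .
\end{equation}
The $N$-invariant map
\[
f\mapsto I_f,\qquad I_f(a)=\int_Jf(a,x)\,\psi(N_J(x)/a)\,dx\quad(a\in F^\times),
\]
induces the identity on the submodule $\cS(F^\times)$. The group $M$ acts on the functions $I_f$ by translation through $\varpi$, twisted by a fixed character $\chi_0$.

\begin{prop}\label{P:failure}
If $J$ is $F$ or a cyclic cubic extension of $F$, then some irreducible $\pi$ satisfies $\dim\Hom_G(\Omega_\psi,\pi)\ge3$.
\end{prop}
\begin{proof}
The index $d$ of $N_J(J^\times)$ in $F^\times$ is at least $3$. Put $\chi=\chi_0|\varpi|^s$. For generic $s$, the sequence \eqref{E:jacquet} gives $\dim\Hom_M((\Omega_\psi)_N,\chi)=d$, and the representation induced from $\chi$ is irreducible. Now apply Frobenius reciprocity.
\end{proof}

\subsection{The group $\SL_2(D)$}

\begin{prop}\label{P:D}
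Inequality \eqref{E:main} holds for $G=\SL_2(D)$.
\end{prop}
\begin{proof}
Suppose first that $\pi$ is not supercuspidal. By Frobenius reciprocity it is enough to show that irreducible quotients of the $M$-module $(\Omega_\psi)_N$ have multiplicity one.

Let $f$ be the characteristic function of $O_F\times O_D$. The reduced norm pushes the Haar measure of $O_D$ forward to a multiple of $|t|^2dt$ on $O_F$. Since $|t|^2$ is not locally constant at $0$, its Fourier transform does not have compact support. So $I_f$ does not vanish near $0$. In view of \eqref{E:jacquet}, the map $I$ embeds $(\Omega_\psi)_N$ in the space of functions on $F^\times$ that vanish for large $|a|$.

Here $\varpi$ is surjective. Decompose the image of $I$ under $O_F^\times$. Each isotypic component is a finitely generated module of rank one over the ring of Laurent polynomials in a uniformizer. It is torsion free, because a function that satisfies a linear recurrence and vanishes for large $|a|$ is zero. Thus each component is free of rank one, which proves the claim.

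Now let $\pi$ be supercuspidal, and hence unitary. We use the method of Gelfand and Kazhdan. Let $\tau\in\GL_2(D)$ have reduced norm $-1$. It normalizes $G$, and $\tau^2\in G$. On $V$ it negates the symplectic form and preserves the quartic invariant. Over $\bar F$, the orbits of $\SL_6$ on $V$ are the non-zero level sets of the quartic, with stabilizer $\SL_3\times\SL_3$, and the orbits of
\[
0,\qquad e_{123},\qquad e_{123}+e_{145},\qquad e_{126}+e_{234}+e_{315},
\]
where $e_{ijk}=e_i\wedge e_j\wedge e_k$. These four have dimensions $0,10,15,19$, so every orbit is $\tau$-stable.

A point of the $15$-dimensional orbit determines a line in $V_6$. The stabilizer of a line is a parabolic subgroup not defined over $F$, so this orbit has no $F$-points. For the orbits of dimensions $10$ and $19$, the stabilizers are extensions of $\SL_3\times\SL_3$ and $\SL_3$ by unipotent groups. By Kneser's theorem, the stabilizer of any $F$-point therefore has trivial Galois cohomology. So the $F$-points of a geometric orbit form at most one $G$-orbit. Consequently $-\tau$ preserves every $G$-orbit in $V$. By \cite[Theorems 6.13 and 6.15]{BZ} it fixes every $G$-invariant distribution on $V$.

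Let $\rho$ be the action of the Heisenberg group of $V$ on $\Omega_\psi$. There is an anti-unitary operator $R$ on $\Omega_\psi$ with $R\rho(v,t)R^{-1}=\rho(\tau v,-t)$. The matrix coefficients $c_{f,f'}(v)=(\rho(v,0)f,f')$ give a $G$-isomorphism $\Omega_\psi\otimes\overline{\Omega}_\psi\cong\cS(V)$, and
\[
c_{Rf',Rf}(\tau v)=c_{f,f'}(-v).
\]
Hence every $G$-invariant sesquilinear form $b$ on $\Omega_\psi$ satisfies $b(f,f')=b(Rf',Rf)$. Given non-zero $T_1,T_2\in\Hom_G(\Omega_\psi,\pi)$, take $b(f,f')=(T_1f,T_2f')$. Comparing left kernels gives $\ker T_1=R^{-1}\ker T_2$. So all non-zero maps have the same kernel, and Schur's lemma completes the proof.
\end{proof}

Propositions \ref{P:long} and \ref{P:D} and Section \ref{SS:ten} cover every entry of the table. We have proved the following.

\begin{thm}\label{T:main}
Let $F$ be a local field of characteristic zero, and let $(G,V)$ be an $F$-form of one of the pairs
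\[
(\Sp_6,\wedge_0^3V_6),\quad(\SL_6,\wedge^3V_6),\quad(\Spin_{11},V_{32}),\quad(\Spin_{12},V_{32}),\quad(E_7,V_{56}).
\]
Then $\dim\Hom_G(\Omega_\psi,\pi)\le1$ for every irreducible representation $\pi$ of $G$.
\end{thm}

\section{Quotients as theta lifts}\label{S:lift}

From now on $G$ is a group in the table of $F$-rank at least $3$, so that $Y$ has Witt index at least $2$. Put $G^+=G$, unless $G=\Spin_{11}$, in which case $G^+=\Spin_{12}$. Let $\mathscr G$ be the simply connected group with Lie algebra
\[
\mathfrak{sl}_2\oplus\fg^+\oplus(F^2\otimes V),
\]
replaced by its double cover in type $F_4$ when $F\neq\bbC$. It contains the commuting subgroups $\Sigma$ and $G^+$. Let $\mathscr Q$ be the normalizer of $U$, and $\mathscr U$ its unipotent radical, which is the Heisenberg group of $V$. The quotient $\mathscr Q/G^+\mathscr U\cong F^\times$ acts simply transitively on the non-trivial characters of $U$.

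Let $\hat\Pi$ be the unitary minimal representation of $\mathscr G$, constructed in \cite{KS} and \cite{To} (see also \cite{GS}), and let $\Pi$ be its space of smooth vectors. A hat will always denote unitary completion. We use only the following two properties of $\hat\Pi$.
\begin{itemize}
\item[(M1)] The restriction of $\hat\Pi$ to $\mathscr Q$ is unitarily induced from the representation $\hat\Omega_\psi$ of $G^+\mathscr U$.
\item[(M2)] If $F$ is archimedean, $\Pi$ is killed by the Joseph ideal.
\end{itemize}

\begin{lemma}\label{L:minimal}
For every non-trivial $\psi$ we have $\Pi_{U,\psi}\cong\Omega_\psi$. For every descent functor $\Phi$ of $G$, the $\Sigma\times S$-module $\Phi(\Pi)$ is the Weil representation $\omega$ of Section \ref{S:mult}, for some additive character.
\end{lemma}
\begin{proof}
By (M1), $\hat\Pi$ consists of square integrable sections $a\mapsto f(a)\in\hat\Omega_{\psi_a}$ on $F^\times$. Let $T$ be the diagonal subgroup of $\Sigma$, and let $\Pi_1\supset\Pi$ be the space of $T\mathscr U$-smooth vectors. Its elements are smooth sections with values in $\Omega_{\psi_a}$. It contains all such sections of compact support, and these are dense if $F$ is archimedean. Since $u\in U$ acts by $\psi(au)$, evaluation at $a=1$ identifies $(\Pi_1)_{U,\psi}$ with $\Omega_\psi$.

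If $F$ is $p$-adic, exactness shows that $\Pi_{U,\psi}$ is a submodule of the irreducible $\mathscr U$-module $\Omega_\psi$. It is not zero, because $\Pi$ is non-zero and $\mathscr Q$-stable.

Let $F=\bbR$, let $\mathfrak r$ be the Lie algebra of $T\mathscr U$, and let $\xi$ span that of $U$. The Joseph ideal is the kernel of a homomorphism from the enveloping algebra of $\mathscr G$ to $\mathcal U(\mathfrak r)[\xi^{-1}]$ which is the identity on $\mathfrak r$ \cite{Jo}. So, for each continuous seminorm $p$ on $\Pi$, there is $k$ such that $v\mapsto p(\xi^kv)$ is continuous in the topology of $\Pi_1$. Since $\xi$ acts on $\Pi_{U,\psi}$ by a non-zero scalar, the projection $\Pi\to\Pi_{U,\psi}$ is continuous in that topology. As $\Pi$ is dense in $\Pi_1$, the projection extends to $\Pi_1$, and it gives an inverse to $\Pi_{U,\psi}\to(\Pi_1)_{U,\psi}$. For $F=\bbC$, use the product of the holomorphic and antiholomorphic copies of $\xi$.

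The second statement is proved as in \cite[Proposition 5.1]{HS}. The long root subgroups $Z$ and $U$ are conjugate in $\mathscr G$. So $\Pi_{Z,\psi_a}$ is the Weil representation attached to the $h$-weight one subspace of the Lie algebra of $\mathscr G$. This subspace is $\fg_1^+\perp(F^2\otimes V_1)$, and $V_1\cong Y$. Hence $FJ_a^{G^+}(\Pi)\cong\omega$. For $\Spin_{11}$ we conclude as in \eqref{E:restrict}.
\end{proof}

Let $\sigma$ and $\pi$ be irreducible representations of $\Sigma$ and $G$. We call $\pi$ a \emph{lift} of $\sigma$ if there is a non-zero $G$-map $(\Pi\otimes\sigma^\vee)_\Sigma\to\pi$. Equivalently, $\sigma\otimes\pi$ is a quotient of $\Pi$.

\begin{thm}\label{T:lift}
Every lift of a $(U,\psi)$-generic representation of $\Sigma$ is a quotient of $\Omega_\psi$. Conversely, an irreducible quotient $\pi$ of $\Omega_\psi$ is a lift of exactly one irreducible $\sigma$, and this $\sigma$ is $(U,\psi)$-generic, with the following possible exceptions:
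\begin{itemize}
\item the trivial representation, if $F$ is $p$-adic;
\item the quotients with $\Phi'\Phi(\pi)=0$ for all $\Phi$ and $\Phi'$, if $F$ is archimedean. There are at most countably many of these.
\end{itemize}
\end{thm}
\begin{proof}
For the first statement, compose $\Pi\to\sigma\otimes\pi$ with a Whittaker functional and use Lemma \ref{L:minimal}.

Let $\pi$ be a quotient of $\Omega_\psi$ that is not an exception, and put $\mathcal E=\Hom_G(\Pi,\pi)$. We claim that there are an irreducible $\sigma$ and an injection
\[
j:\mathcal E\to\sigma^*
\]
into the dual of $\sigma$, compatible with the actions of $\Sigma$ and $\cS(\Sigma)$.

Suppose that some $\Phi'\Phi(\pi)$ is non-zero. By Proposition \ref{P:step}, applied twice, it is a tame quotient of $\Gamma_a$. By Lemma \ref{L:GG} it has an irreducible quotient, which we write as $\sigma^\vee$. A non-zero element of $\mathcal E$ is surjective, so it induces a surjection
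\[
\cS(\Sigma)\cong\Phi'\Phi(\Pi)\to\Phi'\Phi(\pi)\to\sigma^\vee .
\]
This embeds $\mathcal E$ in $\Hom_\Sigma(\cS(\Sigma),\sigma^\vee)\cong\sigma^*$.

Otherwise $F$ is $p$-adic and $\pi$ is not trivial. By Proposition \ref{P:step}, some $\Phi(\pi)$ is non-zero and has the trivial representation of $S$ as a quotient. As above, $\mathcal E$ embeds in $(\omega_S)^*$, and it remains to see that $\omega_S$ is irreducible. Evaluation at $0$ maps $\omega_S$ non-trivially to the principal series induced from $\chi|\cdot|^{n/2-1}$, with $\chi$ unitary. This principal series is irreducible, since $n\ge5$. Counting $S$-orbits on $X_a$ gives $\dim(\omega_S)_{U,\psi_a}\le1$ for $a\ne0$, and $\dim(\omega_S)_U\le2$. The principal series attains these bounds. So all twisted and untwisted Jacquet modules of the kernel vanish, and the kernel is zero. The claim is proved.

Let $T_0\in\mathcal E$ be a non-zero map that factors through $\Pi_{U,\psi}\cong\Omega_\psi$. Then $\ell=j(T_0)$ is a non-zero $(U,\psi)$-Whittaker functional on $\sigma$. The map $f\mapsto\ell\circ\sigma(f)$ is a surjection $\cS(\Sigma)\to\sigma^\vee$. Since $j$ is injective, it has the same kernel as $f\mapsto T_0\circ\Pi(f)$. Therefore $(v,f)\mapsto T_0(\Pi(f)v)$ descends to a non-zero map $(\Pi\otimes\sigma^\vee)_\Sigma\to\pi$, and $\pi$ is a lift of $\sigma$. If $\pi$ is also a lift of $\sigma_1$, then $\sigma_1^\vee$ embeds in $\mathcal E$, and hence in $\sigma^*$. This forces $\sigma_1\cong\sigma$.

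Finally, we count the archimedean exceptions. Each is finite dimensional, or else some $\Phi(\pi)$ has a finite dimensional irreducible quotient $E$, by Proposition \ref{P:step}. Two inequivalent quotients of $\Omega_\psi$ with the same pair $(\Phi,E)$ would give a surjection $\cS(X_a)\to E\oplus E$, contrary to Proposition \ref{P:quadric}. Only one $a$ in each square class is needed, so there are countably many pairs.
\end{proof}

For split $\SL_6$, $\Spin_{12}$ and $E_7$ over a $p$-adic field, the trivial representation is not an exception either, by \cite{HS}.

\section{Plancherel decomposition}\label{S:plancherel}

Let $\hat\Sigma$ be the unitary dual of $\Sigma$, let $\mu$ be its Plancherel measure, and let $\hat\Sigma_\psi$ be the subset of $(U,\psi)$-generic representations. We pass from $\hat\Pi$ to $\hat\Omega_\psi$ by restricting to $U$, following the method of Gan and Gomez \cite{GG}.

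\begin{thm}\label{T:plancherel}
Let $G$ be a group in the table of $F$-rank at least $3$. There is a measurable family of non-zero unitary representations $\hat\theta(\sigma)$ of $G$ such that
\[
\hat\Pi\cong\int_{\hat\Sigma}\sigma\otimes\hat\theta(\sigma)\,d\mu(\sigma),\qquad
\hat\Omega_\psi\cong\int_{\hat\Sigma_\psi}\hat\theta(\sigma)\,d\mu(\sigma).
\]
The $G$-module $\hat\Omega_\psi$ is multiplicity free. For almost all $\sigma$, $\hat\theta(\sigma)$ is a finite direct sum of inequivalent lifts of $\sigma$. If $G$ is split $\SL_6$, $\Spin_{12}$ or $E_7$, then $\hat\theta(\sigma)$ is irreducible for almost all $\sigma$.
\end{thm}
\begin{proof}
Conjugate (M1) so that $U$ becomes $Z$, as in Lemma \ref{L:minimal}. Then apply the proof of Proposition \ref{P:FJ} in case (B), choosing the operators $A_x$ to be unitary. We get
\[
\hat\Pi\cong\int_{F^\times}\hat\omega^{(a)}\otimes\hat\omega_a\,da,\qquad
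\hat\omega^{(a)}\cong\int_{F^\times}L^2(\Sigma)\otimes\hat\omega'_b\,db .
\]
Here $\hat\omega^{(a)}$ is a Weil representation of $\Sigma\times\Spin(Y)$, while $\hat\omega_a$ and $\hat\omega_b'$ are the irreducible representations of the Heisenberg subgroups of $G^+$ and $\Spin(Y)$. In particular $\Sigma$ acts on $\hat\Pi$ by a multiple of $L^2(\Sigma)$. This gives the first decomposition in the theorem.

Let $A$ be a bounded operator on $\hat\Pi$ commuting with $\Sigma\times G$, and assume first that $G=G^+$. Since $A$ commutes with the two Heisenberg groups, it is given by operators $A_{a,b}$ on $L^2(\Sigma)$. These commute with $\Sigma\times\Sigma$, so $A$ is multiplication by a bounded function $\alpha(a,b,\sigma)$.

If an element of $S$ scales the center of its Heisenberg subgroup by $c$, then $\alpha$ is invariant under $b\mapsto cb$, because that element commutes with $\Sigma$. The long coroot of $S$ thus shows that $\alpha$ depends only on the square class of $b$. Likewise $h(t)$, which commutes with $\Sigma\times S$, shows that $\alpha$ depends only on the square class of $a$. Hence, for almost all $\sigma$, the commutant of $G$ in $\hat\theta(\sigma)$ is commutative and finite dimensional. For $G=\Spin_{11}$ the same argument applies, using also the two groups $\SL(W)$. The function $\alpha$ then depends in addition on two signs, which come from $\omega_W^\pm$.

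If $G$ is split $\SL_6$, $\Spin_{12}$ or $E_7$, every root of $S$ and every root of $G$ maps the respective split torus onto $F^\times$. So $\alpha$ is independent of $b$, and then also of $a$. Thus $\hat\theta(\sigma)$ is irreducible for almost all $\sigma$.

Next we restrict to $U\times G$. By the Kirillov model, a tempered $\sigma$ restricts to $U$ as $\int\psi_a\,da$, taken over the $a$ for which $\sigma$ is $\psi_a$-generic. Together with (M1) this gives
\[
\int_{F^\times}\psi_a\otimes\hat\Omega_{\psi_a}\,da\ \cong\ \hat\Pi\ \cong\ \int_{F^\times}\psi_a\otimes\Big(\int_{\hat\Sigma_{\psi_a}}\hat\theta(\sigma)\,d\mu(\sigma)\Big)da .
\]
The two integrands are isomorphic for almost all $a$. As $G$-modules they depend only on the square class of $a$, so they are isomorphic for $a=1$.

Finally, the inclusions $\Pi\to\hat\Pi$ and $\Omega_\psi\to\hat\Omega_\psi$ are pointwise defined in any direct integral decomposition, with dense image in almost every fiber \cite{Be}. The first shows that the summands of $\hat\theta(\sigma)$ are lifts of $\sigma$. The second shows that the multiplicity of $\pi$ in $\hat\Omega_\psi$ is almost everywhere at most $\dim\Hom_G(\Omega_\psi,\pi^\infty)$. By Theorem \ref{T:main} this is at most one.
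\end{proof}

\end{document}
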